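# Strict convexity of the Parisi functional by a single barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auffinger and Chen proved that the Parisi functional of the mixed $p$-spin model is strictly convex, so that the Parisi formula has a unique minimizer. We give a short proof using only calculus. The second variation of the Parisi recursion is a supersolution of a linear parabolic equation, and we write down an explicit subsolution with the same initial value. The proof needs no stochastic analysis, no variational representation, and no regularity theory for general measures. It also gives an explicit modulus of convexity.

## 1. Statement

Let $\xi(q)=\sum_{p\ge2}\beta_p^2q^p$, where $0<\sum_p2^p\beta_p^2<\infty$. We use only that $\xi\in C^2[0,1]$, $\xi'(0)=0$, and $\xi''>0$ on $(0,1]$.

Let $\mathcal M$ be the set of probability measures on $[0,1]$, with the metric
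$$d(\mu,\nu)=\int_0^1\big|\mu([0,q])-\nu([0,q])\big|\,dq .$$
This metrizes weak convergence, so $\mathcal M$ is compact.

Suppose $\mu$ has finite support. Choose $0=q_0<\dots<q_k=1$ such that $\mu([0,q])$ equals a constant $m_j$ on each $[q_j,q_{j+1})$. Set $\Phi_\mu(1,x)=\log\cosh x$ and, for $q\in[q_j,q_{j+1})$,
$$
\Phi_\mu(q,x)=\frac1{m_j}\log\mathbb E\exp\Big[m_j\,\Phi_\mu\Big(q_{j+1},\,x+z\sqrt{\xi'(q_{j+1})-\xi'(q)}\Big)\Big]. \tag{1}
$$
Here $z$ is a standard Gaussian, and (1) is read as a plain expectation when $m_j=0$. Refining the partition does not change $\Phi_\mu$.

The map $\mu\mapsto\Phi_\mu$ is Lipschitz from $d$ to the supremum distance on $[0,1]\times\mathbb R$ (Guerra [5]; see also Remark 2). For general $\mu\in\mathcal M$, the function $\Phi_\mu$ is defined by continuous extension. This is the definition used in [1].

The *Parisi functional* with external field $h\in\mathbb R$ is $\mathcal P_{\xi,h}(\mu)=\Phi_\mu(0,h)$. The Parisi formula [12, 13] identifies the limiting free energy with the minimum over $\mathcal M$ of
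$$
\mathcal F(\mu)=\log2+\mathcal P_{\xi,h}(\mu)-\frac12\int_0^1q\,\xi''(q)\,\mu([0,q])\,dq .
$$

Given $\mu_0,\mu_1\in\mathcal M$, $x_0,x_1\in\mathbb R$ and $\lambda\in[0,1]$, write
$$\mu_\lambda=(1-\lambda)\mu_0+\lambda\mu_1,\qquad x_\lambda=(1-\lambda)x_0+\lambda x_1,\qquad \alpha_\lambda(q)=\mu_\lambda([0,q]).$$
For $s\in[0,1]$, put
$$
\mathcal E_s(\mu_0,\mu_1)=\int_s^1\xi''(q)\,\Delta(q)^2\,dq,
\qquad\text{where}\quad
\Delta(q)=\int_q^1\xi''(r)\big(\alpha_1(r)-\alpha_0(r)\big)\,dr .
$$

**Theorem.** *For all $\mu_0,\mu_1\in\mathcal M$, all $s,\lambda\in[0,1]$, all $R\ge 0$ and all $x_0,x_1\in[-R,R]$,*
$$
(1-\lambda)\Phi_{\mu_0}(s,x_0)+\lambda\Phi_{\mu_1}(s,x_1)-\Phi_{\mu_\lambda}(s,x_\lambda)\ \ge\ c_R\,\lambda(1-\lambda)\,\mathcal E_s(\mu_0,\mu_1), \tag{2}
$$
*where $c_R=e^{-33\xi'(1)}/(4\cosh^6R)$.*

**Corollary.** *For every $\xi$ and $h$, the functional $\mathcal P_{\xi,h}$ is strictly convex on $\mathcal M$. The functional $\mathcal F$ has a unique minimizer $\mu_*$, and*
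$$\mathcal F(\mu)-\mathcal F(\mu_*)\ge c_{|h|}\,\mathcal E_0(\mu_*,\mu)\qquad\text{for all }\mu\in\mathcal M. \tag{3}$$

*Proof of the Corollary.* Suppose $\mathcal E_s(\mu_0,\mu_1)=0$. Then the continuous function $\Delta$ vanishes on $[s,1]$. Hence $\alpha_0=\alpha_1$ almost everywhere on $[s,1]$, and therefore everywhere on $[s,1]$, by right-continuity and $\alpha_0(1)=\alpha_1(1)=1$. In particular $\mathcal E_0(\mu_0,\mu_1)>0$ when $\mu_0\ne\mu_1$. So (2) with $s=0$ and $x_0=x_1=h$ gives strict convexity.

Since $\mathcal F-\mathcal P_{\xi,h}$ is affine and continuous, $\mathcal F$ is strictly convex and continuous on the compact convex set $\mathcal M$. It therefore has exactly one minimizer. For (3), apply (2) with $\mu_0=\mu_*$ and $\mu_1=\mu$, use $\mathcal F(\mu_\lambda)\ge\mathcal F(\mu_*)$, divide by $\lambda$, and let $\lambda\downarrow0$. ∎

The same argument shows that the left side of (2) is positive whenever $0<\lambda<1$ and $\alpha_0\not\equiv\alpha_1$ on $[s,1]$. Thus we recover the main results of [1] (Theorem 2 and Corollary 1 there), as well as their joint version in $(\mu,x)$ (Theorem 4 there).

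## 2. Previous work and what is new

Panchenko [11] conjectured convexity and proved it between stochastically ordered measures. W.-K. Chen [3] reproved and extended that partial result using a maximum principle. Auffinger and Chen [1] proved strict convexity in general by representing $\Phi_\mu$ as the value of a stochastic control problem.

The simplest complete proof I know is that of Jagannath and Tobasco [6, Theorem 20 and Lemma 21]. It has four ingredients:

1. Existence and regularity for the Parisi PDE with an arbitrary measure.
2. The control representation, obtained from an Itô formula at low regularity and the solution of a stochastic differential equation.
3. The martingale property of the optimal control, together with $\partial_{xx}\Phi_\mu>0$.
4. Positive definiteness of the covariance kernel of that martingale.

Later work extends convexity or uniqueness to certain vector-spin and multi-species models [2, 4]. All the earlier proofs of full convexity that I know use the control representation. Mourrat [10] remarks that he is not aware of any alternative method.

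The proof below replaces these four ingredients by the elementary weak maximum principle, applied to the finite recursion (1), and one completed square. It proves convexity and strictness together. Because (2) is uniform in the measures, strictness survives the passage from finite to general measures, and $\Phi_\mu$ is never differentiated for general $\mu$. The qualitative conclusions are due to Auffinger and Chen. To my knowledge, this proof and the explicit bounds (2) and (3) are new.

Several ideas are borrowed. Applying a maximum principle to the finite recursion comes from [3], where $x$ is held fixed. Varying $x$ together with $\mu$ comes from [1]. The identities (6) below are the PDE form of Itô identities used in [1, 6]. Proving convexity by a maximum principle is classical (Korevaar [7]; see also Lions and Musiela [9] on propagation of convexity). So is treating the direction of differentiation as an extra variable, a device I associate with Krylov [8].

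## 3. Proof of the Theorem

### Step 1. Reduction to the finite recursion

Both sides of (2) are continuous in $(\mu_0,\mu_1)$. By density, we may assume that both measures have finite support and an atom at $0$.

Change time by $t=\frac12(\xi'(1)-\xi'(q))\in[0,T]$, where $T=\frac12\xi'(1)$, and set
$$f(t,x,\lambda)=\Phi_{\mu_\lambda}(q,x),\qquad m(t,\lambda)=\alpha_\lambda(q),\qquad \delta(t)=\partial_\lambda m=\alpha_1(q)-\alpha_0(q).$$
Then $0<\inf m\le m\le1$ and $|\delta|\le1$. There are times $0=t_0<\dots<t_k=T$ such that, on each $I_j=(t_j,t_{j+1}]$, the functions $m$ and $\delta$ do not depend on $t$ and
$$
e^{mf(t,x,\lambda)}=\mathbb E\exp\Big[m\,f\Big(t_j,\,x+z\sqrt{2(t-t_j)},\,\lambda\Big)\Big]. \tag{4}
$$
Below, the subscripts $t,x,y,\lambda$ on functions of these variables denote partial derivatives. Time derivatives at $t_{j+1}$ are taken from the left.

We claim that $|f_x|\le1$, and that every derivative of $f$ in $(x,\lambda)$ of order at least one is bounded and continuous on $[0,T]\times\mathbb R\times[0,1]$. These latter bounds may depend on $\mu_0,\mu_1$.

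The claim holds at $t=0$, where $f=\log\cosh x$. Assume it for $g=f(t_j,\cdot,\cdot)$, and rewrite (4) as
$$f=g+\frac1m\log\mathbb E\,e^{mG},\qquad G=g\big(x+z\sqrt{2(t-t_j)},\lambda\big)-g(x,\lambda).$$
By the mean value theorem, $G$ and each of its $(x,\lambda)$-derivatives are bounded by a constant times $|z|$. They vanish at $t=t_j$. Hence $\mathbb E\,e^{mG}$ is bounded away from zero, and differentiation under the expectation gives boundedness and continuity on $[t_j,t_{j+1}]$. By (4), $f_x$ is a weighted average of values of $g_x$, so $|f_x|\le1$. The claim follows by induction.

By (4), $e^{mf}$ is smooth and solves the heat equation for $t\in I_j$. That is,
$$f_t=f_{xx}+mf_x^2 . \tag{5}$$

### Step 2. The maximum principle

Write $u=f_x$. For a fixed $\lambda$, define an operator on functions of $(t,x,y)\in[0,T]\times\mathbb R^2$ by
$$LF=F_t-F_{xx}-2mu\,F_x-2\delta u\,F_y .$$

**Lemma.** *Let $F$ be continuous on $[0,T]\times\mathbb R^2$ and smooth on each $I_j\times\mathbb R^2$, with $|F|\le C(1+y^2)$ for some $C$. If $F\ge0$ at $t=0$ and $LF\ge0$ for $t>0$, then $F\ge0$.*

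*Proof.* Let $V=e^{4t}(\cosh x+\cosh y)$. Since $|mu|\le1$ and $|\delta u|\le1$, we have $LV>0$. For $\varepsilon>0$, the function $H=F+\varepsilon V$ tends to infinity as $|x|+|y|\to\infty$, uniformly in $t$, so it attains its minimum. At a minimum point with $t>0$ we would have $H_t\le0$, $H_x=H_y=0$ and $H_{xx}\ge0$, contradicting $LH>0$. So the minimum occurs at $t=0$, and $H\ge0$. Let $\varepsilon\downarrow0$. ∎

By Step 1, the regularity and growth hypotheses hold in each application below.

### Step 3. The second variation is a supersolution

Differentiating (5) once and twice in $x$ gives
$$Lu=0,\qquad L(u_x)=2mu_x^2\ge0. \tag{6}$$

Let $\nabla=\partial_\lambda+y\,\partial_x$. The quantity we must bound from below is
$$Q=\nabla^2f=f_{\lambda\lambda}+2yf_{\lambda x}+y^2f_{xx}.$$
The operator $\nabla$ commutes with $\partial_t$ and $\partial_x$. Also $\nabla m=\delta$ and $\nabla\delta=0$. Applying $\nabla$ twice to (5) therefore gives
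$$Q_t=Q_{xx}+2mu\,\nabla^2u+4\delta u\,\nabla u+2m(\nabla u)^2 .$$
But $\nabla^2u=Q_x$ and $2\nabla u=Q_y$. Hence
$$LQ=2m(\nabla u)^2\ge0,\qquad Q\big|_{t=0}=\frac{y^2}{\cosh^2x}. \tag{7}$$
The Lemma already yields $Q\ge0$, which is convexity. To get (2), we compare $Q$ with a better subsolution than zero.

### Step 4. The barrier

Define
$$w=\frac{e^{-22t}}{\cosh^2x},\qquad D(t)=2\int_0^t\delta,\qquad J(t)=\int_0^tD^2,\qquad \eta=y+Du .$$
We show that
$$Q\ \ge\ w\eta^2+w^3J. \tag{8}$$

First, $|w_x|\le2w$, and for $n\ge1$,
$$\frac{L(w^n)}{w^n}=-22n-4n^2\tanh^2x+\frac{2n}{\cosh^2x}+4n\,mu\tanh x\ \le\ -16n. \tag{9}$$
By (6) and (9), $L(u_x-w)\ge0$. Since $u_x=w$ at $t=0$, the Lemma gives $u_x\ge w$.

Next, $L\eta=D'u+D\,Lu-2\delta u=0$, and $\eta_x^2=D^2u_x^2\ge D^2w^2$. Using the product rule $L(AB)=A\,LB+B\,LA-2A_xB_x$ and (9) with $n=1$, we get
$$
\begin{aligned}
L(w\eta^2)&=\eta^2Lw-4w_x\eta\eta_x-2w\eta_x^2\\
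&\le-w\big(16\eta^2-8|\eta\eta_x|+2\eta_x^2\big)\\
&=-w\big(4|\eta|-|\eta_x|\big)^2-w\eta_x^2\ \le\ -w^3D^2 .
\end{aligned}
$$
By (9) with $n=3$,
$$L(w^3J)=J\,L(w^3)+w^3D^2\le w^3D^2 .$$
Adding these gives $L(w\eta^2+w^3J)\le0\le LQ$. At $t=0$, both sides of (8) equal $y^2/\cosh^2x$. The Lemma, applied to their difference, proves (8).

### Step 5. Conclusion

Let $t=\frac12(\xi'(1)-\xi'(s))$ and $\varphi(\lambda)=\Phi_{\mu_\lambda}(s,x_\lambda)=f(t,x_\lambda,\lambda)$. Then $\varphi''(\lambda)$ is the value of $Q$ at $x=x_\lambda$ and $y=x_1-x_0$.

Under the time change, $D$ becomes $\Delta$, and $J(t)=\frac12\mathcal E_s(\mu_0,\mu_1)$. Since (8) holds for every $\lambda\in[0,1]$ and $|x_\lambda|\le R$,
$$\varphi''(\lambda)\ge\frac{e^{-66T}}{\cosh^6R}\,J(t)=2c_R\,\mathcal E_s(\mu_0,\mu_1).$$
Thus $\varphi(\lambda)-c_R\,\mathcal E_s(\mu_0,\mu_1)\lambda^2$ is convex on $[0,1]$, which gives (2). ∎

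## 4. Remarks

**1. Where the barrier comes from.** Replace $\log\cosh x$ by $a_0x^2/2$ with $a_0>0$ small. Then (5) has the solution $f=\frac12a(t)x^2+\int_0^ta$, where $1/a=1/a_0-2\int_0^tm$. Since $a_\lambda=a^2D$, one finds exactly
$$Q=a\,(y+Du)^2+2\int_0^ta^3D^2 .$$
The barrier (8) imitates this formula, with the curvature $a=f_{xx}$ replaced by its lower bound $w$. The constants have not been optimized.

**2. Guerra's estimate.** The only outside fact used above is the Lipschitz bound needed to define $\Phi_\mu$ for general $\mu$. It also follows from the Lemma. For the finitely supported measures of Step 1, differentiating (5) in $\lambda$ gives $L(f_\lambda)=\delta u^2$. The Lemma, applied to $\int_0^t|\delta|\pm f_\lambda$, yields $|f_\lambda|\le\int_0^T|\delta|$. Integrating in $\lambda$,
$$\|\Phi_{\mu_1}-\Phi_{\mu_0}\|_\infty\le\frac12\int_0^1\xi''(q)\,|\alpha_1(q)-\alpha_0(q)|\,dq .$$
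Letting the masses at $0$ tend to zero in the finite recursion (1) extends this to all finitely supported measures.
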